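\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gM}{\mathfrak{M}}
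\newcommand{\gL}{\mathfrak{L}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\vt}{\vartheta}
\newcommand{\vtL}{\vartheta^{\mathrm{L}}}
\newcommand{\ph}{\varphi}
\newcommand{\Dop}{\hh{\Delta}^{\mathrm{op}}}
\newcommand{\Linf}{L^\infty}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dom}{Dom}

\title{Haar weights and bosonization for quantum groups with projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Radford--Majid theorem for locally compact quantum groups. For an arbitrary locally compact quantum group $\HH$, quantum groups with projection onto $\HH$ correspond bijectively to braided von Neumann bialgebras over $\HH$ with a left and a right Haar weight. These weights are unique, and their covariance under the Yetter--Drinfeld structure follows from the axioms. We also show that the \cst-algebraic version of the correspondence, known for regular $\HH$, is false without regularity.
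\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G=K\rtimes H$ be a semidirect product of locally compact groups. The action of $H$ need not preserve the Haar measure of $K$, but it rescales this measure by a character $g\colon H\to\RR_{>0}$. The Haar measures of $G$ are products of those of $K$ and $H$, corrected by $g$ where necessary, and the Haar measures of $K$ can be recovered from those of $G$. Our aim is to establish this two-way passage for quantum groups.

For Hopf algebras, Radford \cite{Rad} and Majid \cite{Maj} showed that the role of $K$ is played by a \emph{braided} Hopf algebra, from which $G$ is rebuilt by \emph{bosonization}. Kasprzak and So{\l}tan \cite{KS} considered a locally compact quantum group $\GG$ with projection onto $\HH$. They wrote $\Linf(\GG)$ as a crossed product of a subalgebra $\sN$, and their main theorem says that $\Delta_\GG$ maps $\sN$ into a braided tensor product $\sN\boxtimes\sN$. They do not construct Haar weights on $\sN$, nor do they say which braided bialgebras arise in this way.

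Since then bosonization has been carried out for braided compact quantum groups \cite{MRW2} and for manageable multiplicative unitaries \cite{MRW3}. The closest result to ours is the theorem of Roy \cite{Roy}, a one-to-one correspondence between braided \cst-quantum groups over $\HH$ and \cst-quantum groups with projection onto $\HH$. It assumes that $\HH$ is regular, it takes a manageable braided multiplicative unitary as given, and it does not involve Haar weights. Braided tensor products of von Neumann algebras were developed by De Commer and Krajczok \cite{DCK}, and braided $\mathrm{SU}_q(2)$ is studied in \cite{KrS}. The preprint \cite{Kr} refers to joint work of De Commer and Krajczok on braided locally compact quantum groups. We have not seen that work, and it may overlap with Sections \ref{braided} and \ref{Haar}.

We prove two theorems. Theorem \ref{main} says that, for \emph{every} locally compact quantum group $\HH$, the braided bialgebras $(\sN,\Delta)$ coming from quantum groups with projection onto $\HH$ are exactly those which carry weights $\ph$ and $\psi$ with
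\[
(\id\tens\id\tens\ph)\Delta(x)=\ph(x)(1\tens g),\qquad(\psi\tens\id\tens\id)\Delta(x)=\psi(x)(\hat g\tens1)
\]
for integrable $x$. Here $g$ and $\hat g$ are positive group-like operators of $\HH$ and $\hh\HH$. These are the axioms of Kustermans and Vaes with two moduli inserted, and the moduli cannot be avoided (Example \ref{classical}). No multiplicative unitary is assumed, and nothing is assumed about the behavior of the weights under the actions of $\HH$ and $\hh\HH$. That behavior, as well as uniqueness of the weights, is part of the conclusion.

It is natural to ask whether regularity can be removed on the \cst-algebra level too. Theorem \ref{counter} says that it cannot, even for semi-regular $\HH$: the algebra $\C_0(\GG)$ need not be the crossed product of any subalgebra of $\sN$ by a continuous action.

We write $\vtens$ for the von Neumann algebra tensor product, $\tens$ for the other tensor products, and $[X]$ for the norm closed linear span of $X$. Homomorphisms of von Neumann algebras are normal, unital and $*$-preserving, and ``n.s.f.'' means normal, semifinite and faithful. For weights and operator valued weights we refer to \cite{Str}.

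The paper is arranged as follows. Section \ref{prelim} collects facts on quantum groups, relatively invariant weights and crossed products. It also contains a criterion for the existence of a Haar weight (Proposition \ref{criterion}) which may be useful elsewhere. Section \ref{braided} introduces braided quantum groups and their bosonizations. Haar weights are treated in Section \ref{Haar}, and the \cst-algebra level in Section \ref{Cstar}.

\section{Preliminaries}\label{prelim}

\subsection{Locally compact quantum groups}\label{lcqg}

A \emph{bialgebra} is a von Neumann algebra $\sM$ with an injective coassociative homomorphism $\Delta\colon\sM\to\sM\vtens\sM$. It is a \emph{locally compact quantum group} if it has a left invariant and a right invariant n.s.f.~weight \cite{KVvN}.

Throughout, $\HH$ is a locally compact quantum group with Haar weights $\ph_\HH,\psi_\HH$ and modular element $\delta$. The algebras $\sA=\Linf(\HH)$ and $\hh\sA=\Linf(\hh\HH)$ act on the GNS space $\cH$ of $\ph_\HH$, and $\Lambda$ is the GNS map. Unlike \cite{KS}, we work mainly with the left regular representation $W\in\sA\vtens\hh\sA$. The right one is $V\in\hh\sA'\vtens\sA$. Thus
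\begin{gather*}
\Delta_\HH(a)=W^*(1\tens a)W=V(a\tens1)V^*,\qquad\Dop(y)=W(y\tens1)W^*,\\
(\Delta_\HH\tens\id)W=W_{13}W_{23},\qquad(\id\tens\Dop)W=W_{12}W_{13},
\end{gather*}
where $\Dop$ is the opposite of the comultiplication of $\hh\HH$.

A \emph{positive group-like} of a bialgebra is a non-singular positive self-adjoint affiliated operator $k$ with $\Delta(k^{it})=k^{it}\tens k^{it}$. We use the following facts from \cite{KV,KVvN} about a locally compact quantum group $\GG$.
\begin{itemize}
\item If $\Delta_\GG(x)$ equals $x\tens1$ or $1\tens x$, then $x$ is a scalar.
\item If $u$ is a group-like unitary, then $\Ad u$ is an automorphism of $\GG$. Hence it multiplies each Haar weight by a constant and fixes $\delta_\GG$.
\item We have $\Delta_\GG\sigma^{\psi_\GG}_t=(\sigma^{\psi_\GG}_t\tens\tau_{-t})\Delta_\GG$ and $\sigma^{\ph_\GG}_t=R\sigma^{\psi_\GG}_{-t}R$. An embedding $\sA\to\Linf(\GG)$ which intertwines the comultiplications also intertwines the scaling groups $\tau$ and the unitary antipodes $R$.
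\end{itemize}

If $w\in\hh\sA$ is a group-like unitary, then
\begin{equation}\label{transl}
(w^*\tens1)W(w\tens1)=(1\tens w)W.
\end{equation}
So $\Ad w^*$ restricts to an automorphism of $\sA$ which determines $w$ and satisfies $\Delta_\HH\Ad w^*=(\Ad w^*\tens\id)\Delta_\HH$. This automorphism preserves $\ph_\HH$ and multiplies $\psi_\HH$ by a constant, so it commutes with both modular groups. Moreover $\Lambda(w^*aw)=w^*\Lambda(a)$.

\subsection{Relatively invariant weights}

Let $\theta$ be an n.s.f.~weight on $\sP$, with the usual $\gN_\theta$, $\gM_\theta^+$ and $\Lambda_\theta$. Let $\cK$ be a Hilbert space with orthonormal basis $(e_i)$. A \emph{column over $\sP$} is an element $c=(c_i)$ of $\sP\vtens\B(\mathbb C,\cK)$. If $\theta(c^*c)<\infty$, we put $\Lambda_\theta(c)=\sum_i\Lambda_\theta(c_i)\tens e_i$. This map is closed for the ultra-weak and weak topologies, and $\Lambda_\theta(mc)=m\Lambda_\theta(c)$ for $m\in\sP\vtens\B(\cK)$. For $\xi\in\cK$ we write $m\xi$ for the column $m(1\tens\xi)$.

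\begin{definition}
Let $\gamma\colon\sP\to\sP\vtens\sQ$ be a homomorphism and let $h$ be a non-singular positive operator affiliated with $\sQ$. The weight $\theta$ is \emph{$(\gamma,h)$-invariant} if
\[
\theta\bigl((\id\tens\omega)\gamma(x)\bigr)=\theta(x)\,\omega(h)
\]
for all $x\in\gM_\theta^+$ and all $\omega\in\sQ_*^+$ with $\omega(h)<\infty$. The definition for maps into $\sQ\vtens\sP$ is analogous. When $\gamma$ is a comultiplication, we say \emph{right} or \emph{left $h$-invariant}, according as $\theta$ is applied to the first or the second leg.
\end{definition}

Let $\sQ$ act faithfully on $\cK$. Invariance then means that
\begin{equation}\label{iso}
\bigl\|\Lambda_\theta(\gamma(x)\xi)\bigr\|=\|\Lambda_\theta(x)\|\,\|h^{1/2}\xi\|,\qquad x\in\gN_\theta,\ \xi\in\Dom(h^{1/2}).
\end{equation}
By closedness it is enough to check \eqref{iso} for $x$ in a core of $\Lambda_\theta$ and $\xi$ in a core of $h^{1/2}$. By polarization, $\Lambda_\theta(x)\tens h^{1/2}\xi\mapsto\Lambda_\theta(\gamma(x)\xi)$ extends to an isometry, which we call the \emph{isometry of $(\gamma,\theta)$}. For example, $W^*$ is the isometry of the left invariant weight $\ph_\HH$. The same weight is right $\delta$-invariant, with isometry $V$.

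A non-singular positive operator $k$ affiliated with $\sP$ \emph{scales} $\theta$ if each $\Ad k^{it}$ multiplies $\theta$ by a constant. This constant is multiplicative and lower semicontinuous in $t$, so it equals $e^{rt}$ for some $r\in\RR$. In this case \cite{VaesRN} provides an n.s.f.~weight $\theta_k$ with $\sigma_t^{\theta_k}=\Ad k^{it}\circ\sigma^\theta_t$ and $(\theta_k)_{k^{-1}}=\theta$. The elements $x$ for which $xk^{1/2}$ has a bounded closure $y\in\gN_\theta$ form a core of $\Lambda_{\theta_k}$, and $\Lambda_{\theta_k}(x)=\Lambda_\theta(y)$. For instance, $\psi_\HH=(\ph_\HH)_\delta$.

\begin{lemma}\label{perturb}
Let $\theta$ be $(\gamma,h)$-invariant and let $k$ scale $\theta$. Assume that $\gamma(k^{it})=k^{it}\tens l^{it}$, where $l$ commutes strongly with $h$. Then $\theta_k$ is $(\gamma,hl^{-1})$-invariant.
\end{lemma}

\begin{proof}
For $x,y$ as above we have $\gamma(x)(k^{1/2}\tens l^{1/2})\subset\gamma(y)$. Let $\xi$ have bounded spectral support for $\log h$ and $\log l$. Then the entries of $\gamma(x)\xi$ lie in the core described above, and $\Lambda_{\theta_k}(\gamma(x)\xi)=\Lambda_\theta(\gamma(y)l^{-1/2}\xi)$. This vector has norm $\|\Lambda_{\theta_k}(x)\|\,\|h^{1/2}l^{-1/2}\xi\|$.
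\end{proof}

The next lemma is a known device, cf.~the appendix of \cite{VaesU}.

\begin{lemma}\label{restrict}
Let $\gL\subset\gN_\theta$ be an ultra-weakly dense left ideal. There is an n.s.f.~weight $\theta_\gL$ such that $\theta_\gL(x^*x)=\theta(x^*x)$ for $x\in\gL$, and $\gL$ is a core of its GNS map.
\end{lemma}

\begin{proof}
The domain $\overline\gL$ of the closure of $\Lambda_\theta|_\gL$ is a left ideal. Hence $\{y^*y:y\in\overline\gL\}=\{x\geq0:x^{1/2}\in\overline\gL\}$ is a hereditary cone. Let $\theta_\gL$ be $\theta$ on this cone and $\infty$ elsewhere. Only normality needs proof. If $x_i\nearrow x$ and $\sup_i\theta_\gL(x_i)<\infty$, then $x_i^{1/2}\to x^{1/2}$ strongly and $\Lambda_\theta(x_i^{1/2})$ has a weak cluster point. So $x^{1/2}\in\overline\gL$ and $\theta_\gL(x)=\sup_i\theta_\gL(x_i)$.
\end{proof}

We shall also use the following theorem of Krajczok, the implication (RI1)$\Rightarrow$(RI3) of \cite{Kr}. For Haar weights it is \cite[Proposition 3.1]{KVvN}. The version for left actions is analogous.

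\begin{theorem}[\cite{Kr}]\label{strong}
Let $\gamma$ be a right action of a locally compact quantum group on $\sP$, let $h$ be a positive group-like, and let $\theta$ be a $(\gamma,h)$-invariant n.s.f.~weight. Then for every von Neumann algebra $\sQ$ and every $z\in(\sP\vtens\sQ)^+$ we have, in the extended positive part,
\[
(\theta\tens\id\tens\id)(\gamma\tens\id)(z)=h\tens(\theta\tens\id)(z).
\]
\end{theorem}

\subsection{A criterion for existence of a Haar weight}

A left $k$-invariant weight can be corrected to a left invariant one by Lemma \ref{perturb}, provided that $k$ scales it. In a quantum group this is automatic, but the usual reason is uniqueness of Haar weights, which is not available in a mere bialgebra. We get around this by building a larger bialgebra in which an $ax+b$ group absorbs the defect $k$.

\begin{proposition}\label{criterion}
Let $(\sM,\Delta)$ be a bialgebra with a positive group-like $k$, a left $k$-invariant n.s.f.~weight $\Theta$ and a right invariant n.s.f.~weight $\Psi$. Assume that $k$ scales $\Psi$. Then $k$ scales $\Theta$, and $(\sM,\Delta)$ is a locally compact quantum group with left Haar weight $\Theta_k$.
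\end{proposition}

\begin{proof}
Let $(\sM_i,\Delta_i)$, $i=1,2$, be bialgebras acting on $\cK_i$, with positive group-likes $k_i$. Put $\Omega=\exp(i\log k_1\tens\log k_2)$ and define a comultiplication on $\sP=\sM_1\vtens\sM_2$ by
\[
\Delta_\sP(x\tens y)=\Omega_{14}\Delta_1(x)_{13}\Delta_2(y)_{24}\Omega_{14}^*.
\]
It is coassociative, since $\Omega$ is a bicharacter whose legs generate commutative algebras.

\emph{Claim. Let $\theta_1$ be left $k_1^p$-invariant. Let $\theta_2$ be left invariant, with $\theta_2\circ\Ad k_2^{it}=e^{rt}\theta_2$. Then $\theta_1\tens\theta_2$ is left $(k_1^{p+r}\tens1)$-invariant.}

Let $U_i$ be the isometry of $(\Delta_i,\theta_i)$. There is a strongly continuous unitary group $(\rho_s)$ with $\Lambda_{\theta_2}(vk_2^{-is})=e^{rs/2}\rho_s\Lambda_{\theta_2}(v)$. Take $\zeta\in\cK_1\tens\cK_2$ with bounded spectral support for $\log k_1$, and $y\in\gN_{\theta_2}$. The column $c(y)=\Delta_2(y)_{24}\Omega_{14}^*\zeta$ over $\sM_2$ satisfies
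\[
\Lambda_{\theta_2}(c(y))=Z\bigl(k_1^{r/2}\zeta\tens\Lambda_{\theta_2}(y)\bigr),\qquad Z=\rho_{\log k_1}U_2.
\]
Indeed, this is immediate when $\log k_1$ is replaced by a step function of $\log k_1$, and closedness gives the general case. The isometry $Z$ commutes with $k_1^{it}$.

Now take finitely many $x_j\in\gN_{\theta_1}$ and $y_j\in\gN_{\theta_2}$. We compute the $\theta_1\tens\theta_2$-norm of the column $\sum_j\Delta_\sP(x_j\tens y_j)\zeta$. The unitary $\Omega_{14}$ on the left does not change it. Applying first $\theta_2$ and then $\theta_1$, we find that it equals
\begin{align*}
\Bigl\|\sum_j\Lambda_{\theta_1}\bigl(\Delta_1(x_j)\Lambda_{\theta_2}(c(y_j))\bigr)\Bigr\|
&=\Bigl\|U_1\sum_jk_1^{p/2}Z\bigl(k_1^{r/2}\zeta\tens\Lambda_{\theta_2}(y_j)\bigr)\tens\Lambda_{\theta_1}(x_j)\Bigr\|\\
&=\bigl\|k_1^{(p+r)/2}\zeta\bigr\|\,\Bigl\|\sum_j\Lambda_{\theta_1}(x_j)\tens\Lambda_{\theta_2}(y_j)\Bigr\|.
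\end{align*}
The elements $\sum_jx_j\tens y_j$ form a core, so the claim follows.

Reversing the order of the four legs gives a second statement. If $\theta_2$ is right $k_2^p$-invariant, and $\theta_1$ is right invariant with $\theta_1\circ\Ad k_1^{it}=e^{rt}\theta_1$, then $\theta_1\tens\theta_2$ is right $(1\tens k_2^{p+r})$-invariant.

Take $\sM_1=\sM$ and $k_1=k$. Let $\sM_2$ be the group von Neumann algebra of the $ax+b$ group. Its Plancherel weight $\mu$ is left and right invariant, and the dilation subgroup gives a positive group-like $k_2$ with $\mu\circ\Ad k_2^{it}=e^{-t}\mu$. By the claim, $\Theta\tens\mu$ is left invariant on $\sP$. Write $\Psi\circ\Ad k^{it}=e^{rt}\Psi$. By Lemma \ref{perturb} the weight $\mu_{k_2^r}$ is right $k_2^{-r}$-invariant, so $\Psi\tens\mu_{k_2^r}$ is right invariant on $\sP$.

Thus $(\sP,\Delta_\sP)$ is a locally compact quantum group. Its positive group-like $k\tens1$ scales its left Haar weight $\Theta\tens\mu$. Hence $k$ scales $\Theta$, and $\Theta_k$ is left invariant by Lemma \ref{perturb}.
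\end{proof}

\subsection{Crossed products}\label{cp}

Let $\alpha\colon\sN\to\sN\vtens\hh\sA$ be a right action of $\hh\HH^{\mathrm{op}}$, that is, an injective homomorphism with $(\alpha\tens\id)\alpha=(\id\tens\Dop)\alpha$. The crossed product $\sM\subset\sN\vtens\B(\cH)$ is generated by $\alpha(\sN)$ and $\pi(\sA)$, where $\pi(a)=1\tens a$. The dual action of $\HH$ is $\vt(z)=V_{23}z_{12}V_{23}^*$. It satisfies $\vt\pi=(\pi\tens\id)\Delta_\HH$, and its fixed point algebra is $\alpha(\sN)$. A check on generators gives
\begin{equation}\label{Wtheta}
W_{23}\vt(z)W_{23}^*=(\alpha\tens\id)(z),\qquad z\in\sM.
\end{equation}

We recall from \cite[Sections 2 and 3]{VaesU} that $\alpha(T(z))=(\id\tens\ph_\HH)\vt(z)$ defines an n.s.f.~operator valued weight $T$ from $\sM$ to $\sN$, and that
\begin{equation}\label{Tprod}
T\bigl(\alpha(x)^*\pi(a)\alpha(x)\bigr)=\ph_\HH(a)\,x^*x,\qquad x\in\sN,\ a\in\gM_{\ph_\HH}^+.
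\end{equation}
The \emph{dual weight} of an n.s.f.~weight $\theta$ on $\sN$ is $\wt\theta=\theta\circ T$. It is $(\vt,\delta)$-invariant and $\sigma^{\wt\theta}_t\alpha=\alpha\sigma_t^\theta$.

The three statements below belong to the standard theory of dual weights, cf.~\cite{VaesU,Kus} and the appendix of \cite{BV}. We prove them in the form that we need.

\begin{lemma}\label{dual}
\begin{enumerate}
\item Every $(\vt,\delta)$-invariant n.s.f.~weight on $\sM$ is a dual weight.
\item If $c$ is a column over $\sA$ with $\ph_\HH(c^*c)<\infty$ and $m\in(\sM\vtens\B(\cK))^+$, then
\begin{equation}\label{star}
\wt\theta\bigl(\pi(c)^*m\,\pi(c)\bigr)=\theta\bigl((\id\tens\omega_{\Lambda(c)})(m)\bigr).
\end{equation}
\item Let $\hat g$ be a positive group-like of $\hh\HH$. If $\sigma_t^{\wt\theta}\pi=\pi\sigma_t^{\ph_\HH}\Ad\hat g^{-it}$ for all $t$, then $\theta$ is $(\alpha,\hat g)$-invariant.
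\end{enumerate}
\end{lemma}

\begin{proof}
Ad (1). By \cite[Proposition 2.4]{VaesU}, there are automorphisms $\kappa_t$ of $\sA$ such that $\gamma\sigma_t^\Theta=(\sigma_t^\Theta\tens\kappa_t)\gamma$ for every right action $\gamma$ of $\HH$ and every $(\gamma,\delta)$-invariant n.s.f.~weight $\Theta$. Let $\Theta$ be $(\vt,\delta)$-invariant and let $\theta_0$ be any n.s.f.~weight on $\sN$. Apply this formula to the balanced weight of $\Theta$ and $\wt{\theta_0}$ on $M_2(\sM)$. It shows that the Connes cocycle $(D\Theta:D\wt{\theta_0})_t$ is fixed by $\vt$. So it equals $\alpha(u_t)$ for a $\sigma^{\theta_0}$-cocycle $(u_t)$. The weight $\theta$ with $(D\theta:D\theta_0)_t=u_t$ satisfies $\wt\theta=\Theta$.

Ad (2). We have $\Lambda(\Delta_\HH(c)\eta)=W^*(\eta\tens\Lambda(c))$ for $\eta\in\cH$. Together with \eqref{Wtheta} this gives
\[
(\id\tens\ph_\HH)\vt\bigl(\pi(c)^*m\,\pi(c)\bigr)=(\id\tens\id\tens\omega_{\Lambda(c)})\bigl(W_{23}(\vt\tens\id)(m)W_{23}^*\bigr)=\alpha\bigl((\id\tens\omega_{\Lambda(c)})(m)\bigr).
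\]

Ad (3). Let $x\in\gN_\theta$ be entire for $\sigma^\theta$. Let $a$ be in the span of the Gaussian averages of elements of $\gN_{\ph_\HH}$ over the two commuting groups $\sigma^{\ph_\HH}$ and $\Ad\hat g^{-it}$. The closure $b$ of $\hat g^{1/2}a\hat g^{-1/2}$ satisfies $\Lambda(b)=\hat g^{1/2}\Lambda(a)$. The element $z=\alpha(x)\pi(a)$ is entire for $\sigma^{\wt\theta}$, with $\sigma_{i/2}(z)=\alpha(\sigma_{i/2}(x))\pi(\sigma_{i/2}(b))$. We use \eqref{star}, the KMS condition for $\wt\theta$, then \eqref{Tprod} and the KMS conditions for $\theta$ and $\ph_\HH$:
\[
\theta\bigl((\id\tens\omega_{\Lambda(a)})\alpha(x^*x)\bigr)=\wt\theta(z^*z)=\wt\theta\bigl(\sigma_{i/2}(z)\sigma_{i/2}(z)^*\bigr)=\theta(x^*x)\,\|\hat g^{1/2}\Lambda(a)\|^2.
\]
Such $x$ form a core of $\Lambda_\theta$. The vectors $\Lambda(a)$ form a dense $\hat g^{it}$-invariant subspace of $\Dom(\hat g^{1/2})$, hence a core of $\hat g^{1/2}$.
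\end{proof}

\section{Braided quantum groups}\label{braided}

A \emph{Yetter--Drinfeld algebra} over $\HH$ is a von Neumann algebra $\sN$ with a right action $\alpha$ of $\hh\HH^{\mathrm{op}}$ and a left action $\beta\colon\sN\to\sA\vtens\sN$ of $\HH$ such that
\begin{equation}\label{YD}
(\beta\tens\id)\alpha(x)=W_{13}\bigl((\id\tens\alpha)\beta(x)\bigr)W_{13}^*.
\end{equation}
The \emph{braided tensor product} $\sN\boxtimes\sN\subset\sN\vtens\B(\cH)\vtens\sN$ is the von Neumann algebra generated by $\alpha(\sN)\tens1$ and $1\tens\beta(\sN)$, cf.~\cite{NV,KS,DCK}. It is contained in $\sM\vtens\sN$, with $\sM$ as in Subsection \ref{cp}.

\begin{definition}
A \emph{braided bialgebra} over $\HH$ is a Yetter--Drinfeld algebra $(\sN,\alpha,\beta)$ with an injective homomorphism $\Delta\colon\sN\to\sN\boxtimes\sN$ such that
\begin{align}
(\Delta\tens\id)\alpha(x)&=W_{24}\bigl((\id\tens\id\tens\alpha)\Delta(x)\bigr)W_{24}^*,\label{B1}\\
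(\id\tens\Delta)\beta(x)&=W_{13}^*\bigl((\beta\tens\id\tens\id)\Delta(x)\bigr)W_{13},\label{B2}\\
(\Delta\tens\id\tens\id)\Delta(x)&=W_{24}\bigl((\id\tens\id\tens\Delta)\Delta(x)\bigr)W_{24}^*.\label{B3}
\end{align}
\end{definition}

Conditions \eqref{B1} and \eqref{B2} say that $\Delta$ is equivariant for the diagonal actions on $\sN\boxtimes\sN$. Condition \eqref{B3} is coassociativity, since $\Ad W_{24}$ is the canonical isomorphism of $\sN\boxtimes(\sN\boxtimes\sN)$ onto $(\sN\boxtimes\sN)\boxtimes\sN$.

\begin{definition}\label{defHaar}
Let $(\sN,\alpha,\beta,\Delta)$ be a braided bialgebra, and let $g$ and $\hat g$ be positive group-likes of $\HH$ and $\hh\HH$.
\begin{itemize}
\item A \emph{left Haar weight with modulus $g$} is an n.s.f.~weight on $\sN$ which, applied to the last leg, is $(\Delta,1\tens g)$-invariant.
\item A \emph{right Haar weight with modulus $\hat g$} is an n.s.f.~weight on $\sN$ which, applied to the first leg, is $(\Delta,\hat g\tens1)$-invariant.
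\end{itemize}
A \emph{braided locally compact quantum group} over $\HH$ is a braided bialgebra which has a left and a right Haar weight.
\end{definition}

\begin{remark}\label{mirror}
The left regular representation of $\hh\HH$ is $W_{21}^*$. So reversing the order of all legs preserves \eqref{YD} and \eqref{B3} and interchanges \eqref{B1} with \eqref{B2}. It turns a braided bialgebra over $\HH$ into one over $\hh\HH$, which we call its \emph{mirror}. This operation interchanges $\alpha$ with $\beta$, and left with right Haar weights.
\end{remark}

\begin{example}\label{classical}
Let $G=K\rtimes H$ be classical. Take $\sN=\Linf(K)$, $\alpha$ trivial, $\beta(f)(h,k)=f(hkh^{-1})$ and $\Delta(f)(k,h,k')=f(khk'h^{-1})$. The Haar measures of $K$ are Haar weights, with $\hat g=1$ and
\[
\int_Kf(hkh^{-1})\,dk=g(h)\int_Kf(k)\,dk.
\]
For the $ax+b$ group, $g(a)=|a|^{-1}$. The mirror of this example has $\hat g\neq1$. The moduli are unique by Theorem \ref{main}, so neither can be omitted from Definition \ref{defHaar}.
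\end{example}

The \emph{bosonization} of a braided bialgebra is the crossed product $\sM$ together with $\pi$, $\vt$ and the maps
\[
\Delta_\sM(z)=W_{24}^*\bigl((\Delta\tens\id)(z)\bigr)W_{24},\qquad\vtL(z)=W_{13}^*\bigl((\beta\tens\id)(z)\bigr)W_{13}.
\]
By \eqref{B1} and \eqref{YD} their values on generators are
\begin{equation}\label{gens}
\Delta_\sM\pi=(\pi\tens\pi)\Delta_\HH,\quad\Delta_\sM\alpha=(\id\tens\alpha)\Delta,\quad\vtL\pi=(\id\tens\pi)\Delta_\HH,\quad\vtL\alpha=(\id\tens\alpha)\beta.
\end{equation}
In particular $\Delta_\sM(\sM)\subset\sM\vtens\sM$. Condition \eqref{B3} reads
\begin{equation}\label{action}
(\Delta_\sM\tens\id)\Delta=(\id\tens\Delta)\Delta,
\end{equation}
so $\Delta_\sM$ is coassociative. On the generators of $\sN\boxtimes\sN$ one checks that
\begin{equation}\label{cotensor}
(\vt\tens\id)(w)=(\id\tens\beta)(w),\qquad w\in\sN\boxtimes\sN.
\end{equation}
From \eqref{gens} and \eqref{cotensor} we obtain
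\begin{equation}\label{rqh}
(\Delta_\sM\tens\id)\vt=(\id\tens\vt)\Delta_\sM,\qquad(\vt\tens\id)\Delta_\sM=(\id\tens\vtL)\Delta_\sM.
\end{equation}

Following \cite[Definition 3.1]{KS}, a locally compact quantum group $\GG$ has a \emph{projection onto $\HH$} if we are given a homomorphism $\pi\colon\sA\to\Linf(\GG)$ and a right action $\vt$ of $\HH$ on $\Linf(\GG)$ such that
\[
\Delta_\GG\pi=(\pi\tens\pi)\Delta_\HH,\qquad\vt\pi=(\pi\tens\id)\Delta_\HH,\qquad(\Delta_\GG\tens\id)\vt=(\id\tens\vt)\Delta_\GG.
\]
The map $\pi$ is then injective. There is a unique left action $\vtL$ of $\HH$ with $(\vt\tens\id)\Delta_\GG=(\id\tens\vtL)\Delta_\GG$. It commutes with $\vt$ and satisfies $(\vtL\tens\id)\Delta_\GG=(\id\tens\Delta_\GG)\vtL$ and $\vtL\pi=(\id\tens\pi)\Delta_\HH$. For these facts see \cite[Section 5]{MRW} and \cite[Sections 3 and 4]{KS}. The next proposition, which involves no weights, is essentially a reformulation of the results of \cite{KS}.

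\begin{proposition}\label{alg}
Let $\GG$ have a projection onto $\HH$. Let $\sN$ be the fixed point algebra of $\vt$, and put $Y=(\pi\tens\id)W$ and $j(z)=Y\vt(z)Y^*$. Then
\[
\alpha=j|_\sN,\qquad\beta=\vtL|_\sN,\qquad\Delta=(j\tens\id)\Delta_\GG|_\sN
\]
make $\sN$ a braided bialgebra, and $j$ is an isomorphism of $(\Linf(\GG),\Delta_\GG,\pi,\vt)$ onto its bosonization.

Conversely, if the bosonization of a braided bialgebra is a locally compact quantum group, then it has a projection onto $\HH$, and the construction above returns the original braided bialgebra.
\end{proposition}

\begin{proof}
We have
\[
(\vt\tens\id)Y=Y_{13}W_{23},\quad(\id\tens\Dop)Y=Y_{12}Y_{13},\quad(\vtL\tens\id)Y=W_{13}Y_{23},\quad(\Delta_\GG\tens\id)Y=Y_{13}Y_{23}.
\]
The first two identities show that $\alpha(x)=Y(x\tens1)Y^*$ is an action on $\sN$. The algebras $\sN$ and $\pi(\sA)$ generate $\Linf(\GG)$ by \cite[Proposition 4.1]{KS}, and $j(\pi(a))=1\tens a$. So $j$ is an isomorphism onto $\sM$ which intertwines the maps $\pi$ and $\vt$.

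Since $\vtL$ commutes with $\vt$, it restricts to $\sN$. The third identity gives \eqref{YD}. The inclusion $\Delta(\sN)\subset\sN\boxtimes\sN$ is the main theorem of \cite{KS}, and the fourth identity gives \eqref{B1}. By \eqref{gens}, the map $j$ intertwines $\Delta_\GG$ with $\Delta_\sM$, and also the two maps $\vtL$. Now \eqref{B2} follows from $(\vtL\tens\id)\Delta_\GG=(\id\tens\Delta_\GG)\vtL$, and \eqref{B3} follows from coassociativity of $\Delta_\GG$.

For the converse, \eqref{gens} and \eqref{rqh} show that $(\pi,\vt)$ is a projection with left counterpart $\vtL$. By \eqref{Wtheta} and \eqref{gens}, the map $\alpha$ is an isomorphism of the original braided bialgebra onto the new one.
\end{proof}

\section{Haar weights}\label{Haar}

Let $(\sN,\alpha,\beta,\Delta)$ be a braided bialgebra with bosonization $\sM$. We first compare invariance of weights on $\sN$ with invariance of their dual weights. The left handed case is the easier one.

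\begin{lemma}\label{left}
An n.s.f.~weight $\ph$ on $\sN$ is a left Haar weight with modulus $g$ if and only if $\wt\ph$ is left $\pi(g)$-invariant.
\end{lemma}

\begin{proof}
By the first identity in \eqref{rqh}, for $z\in\sM^+$ and $\omega\in\sM_*^+$ we have
\[
T\bigl((\omega\tens\id)\Delta_\sM(z)\bigr)=(\omega\tens\id)\Delta(T(z)).
\]
If $\wt\ph(z)<\infty$, then $T(z)$ is an increasing limit of elements of $\gM_\ph^+$. This gives one implication. For the other, \eqref{Tprod} shows that every element of $\gM_\ph^+$ equals $T(z)$ for some $z\in\gM^+_{\wt\ph}$.
\end{proof}

In the right handed case we need invariance under $\alpha$. We first show that it can always be arranged.

\begin{lemma}\label{improve}
If $\sN$ has a right Haar weight with modulus $\hat g$, then it has one which is also $(\alpha,\hat g)$-invariant.
\end{lemma}

\begin{proof}
Let $\psi$ be the given weight. Let $\sM^\circ\subset\B(\cH)\vtens\sN$ be generated by $\hh\sA\tens1$ and $\beta(\sN)$, so that $\Delta(\sN)\subset\sN\vtens\sM^\circ$. We write $\hat g$ also for $\hat g\tens1$. The letters $\nu$ and $\omega$ denote non-zero normal positive functionals on $\sM^\circ$ and $\hh\sA$ which are finite on $\hat g$.

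Let $\gP$ be the set of $p\in\sN^+$ such that $p\leq(\id\tens\nu)\Delta(x)$ for some $x\in\gM_\psi^+$ and some $\nu$. It is a hereditary subcone of $\gM_\psi^+$, stable under all the maps $(\id\tens\nu)\Delta$. The left ideal $\gL=\{y:y^*y\in\gP\}$ is ultra-weakly dense. Indeed, if a projection $e$ annihilates $\gP$, then $\Delta(x)(e\tens1)=0$ for all $x\in\gM^+_\psi$, so $e=0$.

Let $\vt^\circ\colon\sM^\circ\to\hh\sA\vtens\sM^\circ$ be the dual action, which fixes $\beta(\sN)$ and equals $\Dop$ on $\hh\sA$. The mirror of \eqref{cotensor} gives $(\alpha\tens\id)\Delta=(\id\tens\vt^\circ)\Delta$, and $\vt^\circ(\hat g)=\hat g\tens\hat g$. Hence $p_\omega=(\id\tens\omega)\alpha(p)$ belongs to $\gP$ whenever $p$ does.

By \eqref{B1} we have $(\id\tens\nu)\Delta(p_\omega)=(\id\tens\nu')\Delta(p)$, where
\[
\nu'(m)=(\nu\tens\omega)\bigl(W_{13}(\id\tens\alpha)(m)W_{13}^*\bigr),\qquad\nu'(\hat g)=\nu(\hat g)\,\omega(\hat g).
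\]
Both $p$ and $p_\omega$ lie in $\gM_\psi^+$. So we may apply $\psi$, use its invariance on both sides, and obtain $\psi(p_\omega)=\psi(p)\,\omega(\hat g)$.

Let $y\in\gL$. We have shown that the entries of the columns $\Delta(y)\zeta$ and $\alpha(y)\eta$ lie in $\gL$ when $\zeta$ and $\eta$ are in the domain of $\hat g^{1/2}$, and that \eqref{iso} holds for both columns. Since $\gL$ is a core for the weight $\psi_\gL$ of Lemma \ref{restrict}, this weight has both invariance properties.
\end{proof}

\begin{proposition}\label{right}
Let $\psi$ be an $(\alpha,\hat g)$-invariant n.s.f.~weight on $\sN$, where $\hat g$ is a positive group-like of $\hh\HH$.
\begin{enumerate}
\item For each positive group-like $k$ of $\HH$, the operator $\pi(k)$ scales $\wt\psi$.
\item The weight $\psi$ is a right Haar weight with modulus $\hat g$ if and only if $\wt\psi$ is right $\pi(\delta)$-invariant.
\end{enumerate}
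\end{proposition}

\begin{proof}
Let $z\in\sM^+$ and $0\neq\eta\in\cH$. By Theorem \ref{strong}, applied to an increasing net with limit $T(z)$,
\begin{equation}\label{fubini}
(\psi\tens\omega_\eta\tens\ph_\HH)\vt(z)=(\psi\tens\omega_\eta)\alpha(T(z))=\omega_\eta(\hat g)\,\wt\psi(z).
\end{equation}
Fix $\eta$ with $\omega_\eta(\hat g)=1$.

Ad (1). Let $u=k^{it}$. Then $\vt(\pi(u))=1\tens u\tens u$, and $\ph_\HH\circ\Ad u^*=c\,\ph_\HH$ for some $c>0$. By \eqref{fubini},
\[
\wt\psi\bigl(\pi(u)^*z\pi(u)\bigr)=c\,\omega_{u\eta}(\hat g)\,\wt\psi(z).
\]
The constant is finite, because the left hand side is a semifinite weight in $z$.

Ad (2). Let $\sN$ act faithfully on $\cH_\sN$, so that $\sM$ acts on $\cK=\cH_\sN\tens\cH$. Assume first that $\psi$ is a right Haar weight.

The formula $s\mapsto(\omega_\eta\tens\ph_\HH)(V(s\tens1)V^*)$ defines a normal weight on $\B(\cH)$. Write it as a sum $\sum_n\omega_{\eta_n}$ of vector functionals. Then \eqref{fubini} becomes
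\begin{equation}\label{sum}
\wt\psi(z)=\sum_n(\psi\tens\omega_{\eta_n})(z),\qquad z\in\sM^+.
\end{equation}

Fix $z=m^*m\in\sM^+$, and let $s=(\psi\tens\id)(z)$, an element of the extended positive part of $\B(\cH)$. Put $\iota(x)=\alpha(x)\tens1\in\sN\boxtimes\sN$. By Theorem \ref{strong}, for all $\zeta\in\cH\tens\cH_\sN\tens\cH$,
\begin{equation}\label{forms}
(\psi\tens\omega_\zeta)\bigl((\iota\tens\id)(z)\bigr)=\omega_\zeta(\hat g\tens1\tens s).
\end{equation}
We claim that \eqref{forms} also holds with $\Delta$ in place of $\iota$, whenever its right hand side is finite.

To see this, let $U$ be the isometry of $(\Delta,\psi)$. Take $\zeta_1\in\Dom(\hat g^{1/2}\tens1)$ and $\zeta_2$ with $\omega_{\zeta_2}(s)<\infty$. Let $m_i$ be the entries of the column $m\zeta_2$. The column $(\Delta\tens\id)(m)(\zeta_1\tens\zeta_2)$ consists of the blocks $\Delta(m_i)\zeta_1$. Its image under $\Lambda_\psi$ is therefore $U\tens1$ applied to $(\hat g^{1/2}\tens1)\zeta_1\tens\Lambda_\psi(m\zeta_2)$, with the legs suitably ordered. This proves the claim for finite sums of such tensors $\zeta_1\tens\zeta_2$. They are a form core of $\hat g\tens1\tens s$, so the claim follows by closedness.

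Conjugation by $W_{24}^*$ turns $(\Delta\tens\id)(z)$ into $\Delta_\sM(z)$. By \eqref{Wtheta} it turns $(\iota\tens\id)(z)$ into $(\id\tens\pi)\vt(z)$. Hence
\begin{equation}\label{compare}
(\psi\tens\omega_\zeta)\Delta_\sM(z)=(\psi\tens\omega_\zeta)(\id\tens\pi)\vt(z)
\end{equation}
whenever the right hand side is finite.

Now let $\wt\psi(z)<\infty$ and $\xi\in\Dom(\pi(\delta)^{1/2})$. Sum the right hand side of \eqref{compare} over $\zeta=\eta_n\tens\xi$. By \eqref{sum} and $(\vt,\delta)$-invariance of $\wt\psi$, the result is $\wt\psi(z)\,\omega_\xi(\pi(\delta))$, which is finite. So \eqref{compare} applies to every term. Using \eqref{sum} again, we get $(\wt\psi\tens\omega_\xi)\Delta_\sM(z)=\wt\psi(z)\,\omega_\xi(\pi(\delta))$, as required.

Conversely, assume that $\wt\psi$ is right $\pi(\delta)$-invariant, and let $x\in\gN_\psi$. Let $\mathcal A$ be the set of $a\in\gN_{\ph_\HH}$ with $\Lambda(a)\in\Dom(\hat g^{1/2})$. As in the proof of Lemma \ref{dual}(3), $\Lambda(\mathcal A)$ is a core of $\hat g^{1/2}$. By \eqref{star},
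\begin{equation}\label{normxa}
\bigl\|\Lambda_{\wt\psi}(\alpha(x)\pi(a))\bigr\|=\|\Lambda_\psi(x)\|\,\|\hat g^{1/2}\Lambda(a)\|,\qquad a\in\mathcal A.
\end{equation}
Take finitely many $a_j\in\mathcal A$ and $\xi_j\in\Dom(\pi(\delta)^{1/2})$. The column $c=\sum_j\bigl((\id\tens\pi)\Delta_\HH(a_j)\bigr)\xi_j$ over $\sA$ satisfies
\[
\zeta:=\Lambda(c)=\bigl((\id\tens\pi)V\bigr)\sum_j\Lambda(a_j)\tens\pi(\delta)^{1/2}\xi_j.
\]
The unitary $(\id\tens\pi)V$ commutes with $\hat g\tens1$, so these vectors $\zeta$ form a core of $\hat g^{1/2}\tens1$. We use \eqref{star}, then invariance of $\wt\psi$, then the polarized form of \eqref{normxa}:
\begin{align*}
(\psi\tens\omega_\zeta)\Delta_\sM(\alpha(x^*x))&=\Bigl\|\sum_j\Lambda_{\wt\psi}\bigl(\Delta_\sM(\alpha(x)\pi(a_j))\xi_j\bigr)\Bigr\|^2\\
&=\Bigl\|\sum_j\Lambda_{\wt\psi}(\alpha(x)\pi(a_j))\tens\pi(\delta)^{1/2}\xi_j\Bigr\|^2=\psi(x^*x)\,\|(\hat g^{1/2}\tens1)\zeta\|^2.
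\end{align*}
Since $\Delta_\sM\alpha=(\id\tens\alpha)\Delta$ and $\alpha$ is a faithful representation of $\sN$ on $\cK$, this is \eqref{iso} for $\Delta$.
\end{proof}

\begin{proposition}\label{boson}
The bosonization of a braided locally compact quantum group is a locally compact quantum group.
\end{proposition}

\begin{proof}
Let $\ph$ be a left Haar weight with modulus $g$. By Lemma \ref{improve} there is a right Haar weight $\psi$ which is $(\alpha,\hat g)$-invariant. By Proposition \ref{right} and Lemma \ref{perturb}, the weight $\Psi=\wt\psi_{\pi(\delta)}$ is right invariant. The operator $\pi(g)$ scales $\wt\psi$ and commutes strongly with $\pi(\delta)$, so it scales $\Psi$. By Lemma \ref{left}, $\wt\ph$ is left $\pi(g)$-invariant. Proposition \ref{criterion} now applies.
\end{proof}

We turn to the opposite direction. The construction of the left Haar weight below is in the spirit of the results of \cite{Kus,BCV} on weights on homogeneous spaces.

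\begin{proposition}\label{exist}
Let $\GG$ have a projection onto $\HH$, and identify $\Linf(\GG)$ with $\sM$ as in Proposition \ref{alg}.
\begin{enumerate}
\item There is a positive group-like $d$ of $\HH$ with $\vt(\delta_\GG)=\delta_\GG\tens d$. Put $g=\delta d^{-1}$. There are n.s.f.~weights $\ph$ and $\psi$ on $\sN$ with $\wt\ph=(\ph_\GG)_{\pi(g)^{-1}}$ and $\wt\psi=(\psi_\GG)_{\pi(\delta)^{-1}}$.
\item The weight $\ph$ is a left Haar weight with modulus $g$. Every left Haar weight on $\sN$ has modulus $g$ and is a multiple of $\ph$.
\item There is a positive group-like $\hat g$ of $\hh\HH$ such that $\ph$ and $\psi$ are $(\alpha,\hat g)$-invariant, and $\psi$ is a right Haar weight with modulus $\hat g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Ad (1). For $u=\delta_\GG^{it}$, the unitary $v=(u^*\tens1)\vt(u)$ satisfies $(\Delta_\GG\tens\id)v=1\tens v$. Hence $v\in1\tens\sA$. Since $\vt$ is an action, $v$ is group-like. This defines $d$.

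Let $k$ be any positive group-like of $\HH$. Then $\pi(k)$ scales $\ph_\GG$ and $\psi_\GG$, and it commutes strongly with $\delta_\GG$. Applying $\vt$, we see that $k$ commutes strongly with $d$.

Next, $\psi_\GG$ is $(\vt,1)$-invariant. Indeed, let $z\in\gM^+_{\psi_\GG}$, let $\omega\in\sA_*^+$, and let $\nu$ be a normal state of $\sM$. Put $z_\omega=(\id\tens\omega)\vt(z)$. By Theorem \ref{strong} and \eqref{rqh},
\[
\psi_\GG(z_\omega)=\psi_\GG\bigl((\id\tens\nu)\Delta_\GG(z_\omega)\bigr)=\psi_\GG\bigl((\id\tens(\nu\tens\omega)\vt)\Delta_\GG(z)\bigr)=\psi_\GG(z)\,\omega(1).
\]
By Lemma \ref{perturb}, $\ph_\GG=(\psi_\GG)_{\delta_\GG^{-1}}$ is $(\vt,d)$-invariant. The same lemma then shows:
\begin{itemize}
\item $(\ph_\GG)_{\pi(k)^{-1}}$ is $(\vt,dk)$-invariant and left $\pi(k)$-invariant;
\item $(\psi_\GG)_{\pi(\delta)^{-1}}$ is $(\vt,\delta)$-invariant and right $\pi(\delta)$-invariant.
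\end{itemize}
Taking $k=g$ and using Lemma \ref{dual}(1), we obtain $\ph$ and $\psi$.

Ad (2). The first assertion follows from Lemma \ref{left}. Let $\ph'$ be a left Haar weight with modulus $k$. By Lemma \ref{left}, Proposition \ref{criterion} and uniqueness of $\ph_\GG$, the dual weight of $\ph'$ is a multiple of $(\ph_\GG)_{\pi(k)^{-1}}$. It is therefore both $(\vt,\delta)$-invariant and $(\vt,dk)$-invariant. Since $\delta$ and $dk$ commute strongly, they are equal, so $k=g$. By \eqref{Tprod} a weight is determined by its dual weight, so $\ph'$ is a multiple of $\ph$.

Ad (3). Fix $t$ and put $\rho_1=\sigma_t^{\psi_\GG}\pi$ and $\rho_2=\pi\sigma_t^{\psi_\HH}$. Both satisfy $\Delta_\GG\rho_i=(\rho_i\tens\pi\tau_{-t})\Delta_\HH$. For $Y_i=(\rho_i\tens\id)W$ this gives $(\Delta_\GG\tens\id)(Y_1Y_2^*)=(Y_1Y_2^*)_{13}$. Hence $Y_1=(1\tens w_t)Y_2$ for a unitary $w_t\in\hh\sA$, which depends strongly continuously on $t$. Applying $\id\tens\Dop$ shows that $w_t$ is group-like. By \eqref{transl},
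\[
\sigma_t^{\psi_\GG}\pi=\pi\sigma_t^{\psi_\HH}\Ad w_t^*.
\]
On $\sA$, the automorphism $\Ad w_t^*$ commutes with $\sigma^{\psi_\HH}$ and determines $w_t$. So $(w_t)$ is a one-parameter group, say $w_t=\hat g^{it}$. Therefore
\[
\sigma_t^{\wt\psi}\pi=\Ad\pi(\delta^{-it})\,\sigma_t^{\psi_\GG}\pi=\pi\sigma_t^{\ph_\HH}\Ad\hat g^{-it}.
\]
By Lemma \ref{dual}(3), $\psi$ is $(\alpha,\hat g)$-invariant. By Proposition \ref{right}(2), it is a right Haar weight with modulus $\hat g$.

It remains to treat $\ph$. The algebra $\pi(\sA)$ is invariant under $\sigma^{\psi_\GG}$ and under the unitary antipode, hence under $\sigma^{\ph_\GG}$. So $\Ad\delta_\GG^{it}=\sigma_t^{\psi_\GG}\sigma_{-t}^{\ph_\GG}$ restricts to an automorphism $\kappa$ of $\sA$. Applying $\Delta_\GG$ and $\vt$ gives
\[
(\kappa\tens\kappa)\Delta_\HH=\Delta_\HH\kappa=(\kappa\tens\Ad d^{it})\Delta_\HH,
\]
so $\kappa=\Ad d^{it}$. Since $gd=\delta$, we get
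\[
\sigma_t^{\wt\ph}\pi=\Ad\bigl(\pi(g^{-it})\delta_\GG^{-it}\bigr)\sigma_t^{\psi_\GG}\pi=\sigma_t^{\wt\psi}\pi.
\]
By Lemma \ref{dual}(3), $\ph$ is $(\alpha,\hat g)$-invariant.
\end{proof}

\begin{theorem}\label{main}
Let $\HH$ be a locally compact quantum group.
\begin{enumerate}
\item Bosonization and the construction of Proposition \ref{alg} are mutually inverse bijections between the isomorphism classes of braided locally compact quantum groups over $\HH$ and those of locally compact quantum groups with projection onto $\HH$.
\item In a braided locally compact quantum group the moduli $g,\hat g$ are unique, and the Haar weights $\ph,\psi$ are unique up to scalars. The Haar weights of the bosonization are $\wt\ph_{\pi(g)}$ and $\wt\psi_{\pi(\delta)}$.
\item Each of $\ph$ and $\psi$ is both $(\beta,g)$-invariant and $(\alpha,\hat g)$-invariant.
\item For all $x\in\sN^+$, integrable or not,
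\[
(\id\tens\id\tens\ph)\Delta(x)=\ph(x)(1\tens g),\qquad(\psi\tens\id\tens\id)\Delta(x)=\psi(x)(\hat g\tens1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from Propositions \ref{alg}, \ref{boson} and \ref{exist}. In particular, Proposition \ref{exist} applies to every braided locally compact quantum group, and also to its mirror (Remark \ref{mirror}).

Proposition \ref{exist}(2) gives uniqueness of $\ph$ and $g$. Applied to the mirror, it gives uniqueness of $\psi$ and $\hat g$. So the Haar weights are, up to scalars, those of Proposition \ref{exist}(1). This proves (2). Proposition \ref{exist}(3), applied to $\sN$ and to its mirror, proves (3).

By \eqref{action}, the map $\Delta\colon\sN\to\sM\vtens\sN$ is a left action of the locally compact quantum group $(\sM,\Delta_\sM)$. So the first formula in (4) follows from Theorem \ref{strong}. The second is the first one for the mirror.
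\end{proof}

\section{The \cst-algebra level}\label{Cstar}

Put $\sA_0=\C_0(\HH)$ and $\hh\sA_0=\C_0(\hh\HH)$. Let $\mathcal K$ be the algebra of compact operators on $\cH$ and $\Sigma$ the flip on $\cH\tens\cH$. The space $\mathcal C=[(\id\tens\omega)(\Sigma W):\omega\in\B(\cH)_*]$ is a \cst-algebra \cite[Section 2]{BSV}. The quantum group $\HH$ is \emph{regular} if $\mathcal C=\mathcal K$, and \emph{semi-regular} if $\mathcal C\supset\mathcal K$.

\begin{definition}
Let $\GG$ have a projection onto $\HH$. A \emph{continuous Landstad algebra} for $\GG$ is a \cst-subalgebra $\sB\subset\sN$ such that
\begin{equation}\label{Landstad}
[\sB\,\pi(\sA_0)]=\C_0(\GG),\qquad[(1\tens\hh\sA_0)\alpha(\sB)]=\sB\tens\hh\sA_0.
\end{equation}
\end{definition}

If $\HH$ is regular, such an algebra exists by \cite[Theorem 6.7]{VaesInd}. Up to left--right conventions, it is the algebra underlying the braided \cst-quantum group of \cite{Roy}. For general $\HH$, Roy and Woronowicz \cite{RW} obtain a decomposition in which the action is only a \emph{weak} action. We show that for quantum groups with projection such a weakening is unavoidable.

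Recall that $\HH$ is \emph{coamenable} if $\sA_0$ has a character. It then has a counit $\varepsilon$, with $(\varepsilon\tens\id)W=1$ and $(\id\tens\varepsilon)\Delta_\HH=\id$ \cite{BT}. An \emph{$R$-matrix} is a unitary $\mathcal R\in\sA\vtens\sA$ such that
\[
\mathcal R\Delta_\HH(a)\mathcal R^*=\Delta_\HH^{\mathrm{op}}(a),\qquad(\Delta_\HH\tens\id)\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad(\id\tens\Delta_\HH)\mathcal R=\mathcal R_{13}\mathcal R_{12}.
\]

\begin{example}\label{BSex}
By \cite[Theorem 4.1]{BGNT}, the group von Neumann algebra of $\RR\rtimes\RR^\times$ has a unitary dual $2$-cocycle $\Omega$ with the following property. The twisted quantum group $\HH$ is the bicrossed product of the matched pair formed by the stabilizers $G_0,G_1$ of the points $0,1$ in the affine group $G$ of $\RR$.

As a twist of a cocommutative quantum group, $\HH$ has the $R$-matrix $\Omega_{21}\Omega^*$. The set $G_0G_1=\{s\in G:s(1)\neq0\}$ is open and different from $G$, so $\HH$ is semi-regular but not regular \cite[Section 3]{BSV}. By the same reference, $\sA_0$ is a crossed product of $\C_0(G/G_i)$ by $G_i$ for one of $i=0,1$. This group is abelian and fixes a point of $G/G_i$. So $\sA_0$ has a character, and $\HH$ is coamenable.
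\end{example}

\begin{theorem}\label{counter}
Let $\HH$ be a coamenable locally compact quantum group with an $R$-matrix. Then every locally compact quantum group with projection onto $\HH$ has a continuous Landstad algebra if and only if $\HH$ is regular.

In particular, there is a locally compact quantum group with projection onto a semi-regular quantum group which has no continuous Landstad algebra.
\end{theorem}

The construction in the proof is an operator algebraic form of Majid's transmutation \cite{MajBook}. The use of the representation $1\oplus W$ to detect non-regularity goes back to \cite[Section 5]{BSV}.

\begin{proof}
Sufficiency of regularity was recalled above, and the last statement follows from Example \ref{BSex}. For necessity we construct one quantum group $\GG$.

Let $\Linf(\KK)=(\sA\vtens\sA)\rtimes\mathbb Z_2$, where the generator $u$ of $\mathbb Z_2$ implements the flip. Let $\Delta_\KK$ be the comultiplication of $\HH\times\HH$ on $\sA\vtens\sA$, with $\Delta_\KK(u)=u\tens u$. This is a locally compact quantum group. Its Haar weights are those of $\HH\times\HH$ composed with the canonical conditional expectation, and $\sC:=\C_0(\KK)=(\sA_0\tens\sA_0)\rtimes\mathbb Z_2$. The embedding $f(a)=a\tens1$ of $\sA$ into $\Linf(\KK)$ intertwines the comultiplications.

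The unitary $Z=(\id\tens f)(\mathcal R^*)$ is a bicharacter. Let $\GG$ be the associated generalized quantum double:
\[
\Linf(\GG)=\Linf(\KK)\vtens\sA,\qquad\Delta_\GG(x\tens a)=Z_{23}\Delta_\KK(x)_{13}\Delta_\HH(a)_{24}Z_{23}^*.
\]
It is a locally compact quantum group with $\C_0(\GG)=\sC\tens\sA_0$, see \cite[Sections 8 and 9]{BV} and \cite{RoyD}.

Put $\pi=(f\tens\id)\Delta_\HH$ and $\vt=\id\tens\Delta_\HH$. The identity $\mathcal R^*\Delta_\HH^{\mathrm{op}}(\cdot)\mathcal R=\Delta_\HH$, used in the two middle legs, gives $\Delta_\GG\pi=(\pi\tens\pi)\Delta_\HH$. The remaining conditions for a projection follow from coassociativity of $\Delta_\HH$. The fixed point algebra is $\sN=\Linf(\KK)\tens1$, which we identify with $\Linf(\KK)$. With $X=(f\tens\id)W$ we have $(\pi\tens\id)W=X_{13}W_{23}$, so $\alpha(x)=X(x\tens1)X^*$.

Suppose that $\sB$ satisfies \eqref{Landstad}. By the first equality, $\sB\tens1$ consists of multipliers of $\sC\tens\sA_0$, so $\sB\subset\M(\sC)$. Applying $\id\tens\varepsilon$ to that equality gives
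\begin{equation}\label{BfA}
[\sB f(\sA_0)]=\sC.
\end{equation}
Define a representation $\rho$ of $\sC$ on $\cL=\cH\oplus\cH$ by
\[
\rho(a\tens b)=\varepsilon(a)b\oplus\varepsilon(b)a,\qquad\rho(u)(\xi\oplus\eta)=\eta\oplus\xi,
\]
and extend it to multipliers. Then $\rho(f(a))=\varepsilon(a)1\oplus a$, so $X_\rho:=(\rho\tens\id)X=1\oplus W$. The subspace $\cL_0=\cH\oplus0$ is cyclic for $\rho(\sC)$, and $\rho(f(\sA_0))$ acts on it by scalars. So \eqref{BfA} gives $[\rho(\sB)\cL_0]=\cL$.

Let $b\in\sB$, $y\in\hh\sA_0$ and $v\in\cL_0$. As operators from $\cH$ to $\cL\tens\cH$ we have $X_\rho^*(v\tens1)=v\tens1$. Hence, by the second equality in \eqref{Landstad},
\[
(1\tens y)X_\rho(\rho(b)v\tens1)=(\rho\tens\id)\bigl((1\tens y)\alpha(b)\bigr)(v\tens1)\in[\cL\tens\hh\sA_0].
\]
The vectors $\rho(b)v$ are total in $\cL$. Restricting to the second summand, we get $(1\tens y)W(\xi\tens1)\in[\cH\tens\hh\sA_0]$ for all $\xi\in\cH$. Consequently
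\[
(1\tens\mathcal K)W(\mathcal K\tens1)\subset\mathcal K\tens\mathcal K.
\]
The modular conjugations satisfy $(\hh J\tens J)W(\hh J\tens J)=W^*$. So conjugating by $\hh J\tens J$ and taking adjoints gives $(\mathcal K\tens1)W(1\tens\mathcal K)\subset\mathcal K\tens\mathcal K$. Multiplying by $\Sigma$ and slicing the second leg, we conclude that $\mathcal C\subset\mathcal K$.

Finally, $\mathcal C$ is irreducible. Indeed, an operator $a$ commuting with $\mathcal C$ satisfies $W^*(1\tens a)W=a\tens1$. So $a\in\sA$ and $\Delta_\HH(a)=a\tens1$, and $a$ is a scalar. An irreducible \cst-algebra of compact operators contains all of them. Thus $\mathcal C=\mathcal K$, and $\HH$ is regular.
\end{proof}

\begin{remark}
The proof of necessity uses both coamenability and the $R$-matrix. We do not know whether the equivalence in Theorem \ref{counter} holds for every $\HH$.
\end{remark}

\begin{thebibliography}{99}

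\bibitem{BSV} S.~Baaj, G.~Skandalis, S.~Vaes: Non-semi-regular quantum groups coming from number theory. \emph{Comm. Math. Phys.} \textbf{235} (2003), 139--167.

\bibitem{BV} S.~Baaj, S.~Vaes: Double crossed products of locally compact quantum groups. \emph{J. Inst. Math. Jussieu} \textbf{4} (2005), 135--173.

\bibitem{BT} E.~B\'edos, L.~Tuset: Amenability and co-amenability for locally compact quantum groups. \emph{Internat. J. Math.} \textbf{14} (2003), 865--884.

\bibitem{BGNT} P.~Bieliavsky, V.~Gayral, S.~Neshveyev, L.~Tuset: Quantization of subgroups of the affine group. \emph{J. Funct. Anal.} \textbf{280} (2021); arXiv:1906.01889.

\bibitem{BCV} M.~Brannan, A.~Chirvasitu, A.~Viselter: Actions, quotients and lattices of locally compact quantum groups. \emph{Doc. Math.} \textbf{25} (2020).

\bibitem{DCK} K.~De Commer, J.~Krajczok: Braided tensor product of von Neumann algebras. arXiv:2412.17444.

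\bibitem{KS} P.~Kasprzak, P.\,M.~So{\l}tan: Quantum groups with projection on von Neumann algebra level. arXiv:1410.1405.

\bibitem{Kr} J.~Krajczok: Actions of quantum groups: the standard implementation and relatively invariant weights. arXiv:2611.21776.

\bibitem{KrS} J.~Krajczok, P.\,M.~So{\l}tan: Braided quantum $\mathrm{SU}(2)$ group -- a case study. arXiv:2604.14937.

\bibitem{Kus} J.~Kustermans: Induced corepresentations of locally compact quantum groups. \emph{J. Funct. Anal.} \textbf{194} (2002), 410--459.

\bibitem{KV} J.~Kustermans, S.~Vaes: Locally compact quantum groups. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{33} (2000), 837--934.

\bibitem{KVvN} J.~Kustermans, S.~Vaes: Locally compact quantum groups in the von Neumann algebraic setting. \emph{Math. Scand.} \textbf{92} (2003), 68--92.

\bibitem{Maj} S.~Majid: Cross products by braided groups and bosonization. \emph{J. Algebra} \textbf{163} (1994), 165--190.

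\bibitem{MajBook} S.~Majid: \emph{Foundations of quantum group theory}. Cambridge University Press, 1995.

\bibitem{MRW} R.~Meyer, S.~Roy, S.\,L.~Woronowicz: Homomorphisms of quantum groups. \emph{M\"unster J. Math.} \textbf{5} (2012), 1--24.

\bibitem{MRW2} R.~Meyer, S.~Roy, S.\,L.~Woronowicz: Quantum group-twisted tensor products of \cst-algebras II. \emph{J. Noncommut. Geom.} \textbf{10} (2016); arXiv:1501.04432.

\bibitem{MRW3} R.~Meyer, S.~Roy, S.\,L.~Woronowicz: Semidirect products of \cst-quantum groups: multiplicative unitaries approach. \emph{Comm. Math. Phys.} \textbf{351} (2017); arXiv:1603.02643.

\bibitem{NV} R.~Nest, C.~Voigt: Equivariant Poincar\'e duality for quantum group actions. \emph{J. Funct. Anal.} \textbf{258} (2010), 1466--1503.

\bibitem{Rad} D.\,E.~Radford: The structure of Hopf algebras with a projection. \emph{J. Algebra} \textbf{92} (1985), 322--347.

\bibitem{RoyD} S.~Roy: The Drinfeld double for \cst-algebraic quantum groups. \emph{J. Operator Theory} \textbf{74} (2015); arXiv:1404.5384.

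\bibitem{Roy} S.~Roy: Braided quantum groups and their bosonizations in the \cst-algebraic framework. \emph{Int. Math. Res. Not.} (2023); arXiv:1601.00169.

\bibitem{RW} S.~Roy, S.\,L.~Woronowicz: Landstad--Vaes theory for locally compact quantum groups. \emph{Internat. J. Math.} \textbf{29} (2018); arXiv:1606.03728.

\bibitem{Str} \c S.~Str\u atil\u a: \emph{Modular theory in operator algebras}. Abacus Press, 1981.

\bibitem{VaesRN} S.~Vaes: A Radon--Nikodym theorem for von Neumann algebras. \emph{J. Operator Theory} \textbf{46} (2001), 477--489.

\bibitem{VaesU} S.~Vaes: The unitary implementation of a locally compact quantum group action. \emph{J. Funct. Anal.} \textbf{180} (2001), 426--480.

\bibitem{VaesInd} S.~Vaes: A new approach to induction and imprimitivity results. \emph{J. Funct. Anal.} \textbf{229} (2005), 317--374.

\end{thebibliography}

\end{document}
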